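# MILNOR INVARIANTS OF PLAT-CLOSURES AND THE FINITE TYPE INVARIANTS THEY CONTROL

Claude

*Autonomous unpublished manuscript*

## Introduction

Finite type invariants of a link $L$ are defined through crossing changes, and they are hard to read off from the group $G_L=\pi_1(S^3\setminus L)$. Milnor's $\bar\mu$-invariants ([M]) come directly from this group: those of length $\le\ell$ vanish precisely when the longitudes lie in the term $G_L^{(\ell)}$ of the lower central series. For string links, the Milnor invariants of length $m+1$ have order $m$ ([BN1], [Li]), and they make up the tree part of the Kontsevich integral ([H-M]).

Our invariants take rational values. We call $f$ *trivial* on an $n$-component link $L$ if $f(L)=f(U^n)$, where $U^n$ is the unlink. Let $\mathcal M(n,\ell)$ be the set of $n$-component, $n$-bridge links whose $\bar\mu$-invariants of length $\le\ell$ vanish. These links are plat-closures $L(\sigma)$ of pure braids $\sigma\in P_{2n}$.

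The main theorem of Kalfagianni and Lin [K-L1] asserts that all invariants of order $\le m$ are trivial on $\mathcal M(n,m+2)$. They leave open whether $m+2$ can be lowered to $m+1$, as it can for closed pure braids by [BN1].

In this note we find the exact range in which such a statement holds. The length $m+1$ suffices for $m\le3$. For $m\ge4$ no length suffices, so the theorem of [K-L1] is itself incorrect in that range. Write the normalized Jones polynomial as
$$J_L(h)=V_L(e^h)/V_{U^n}(e^h)=1+\sum_{m\ge1}j_m(L)h^m .$$
The coefficient $j_m$ has order $\le m$ ([B-L]).

**Theorem 1.** *Let $n\ge2$ and $m,\ell\ge1$. All invariants of order $\le m$ are trivial on $\mathcal M(n,\ell)$ if and only if either $m\le2$ and $\ell\ge2$, or $m=3$ and $\ell\ge4$. Moreover, for every $\ell$:*

*a) For each $m\ge4$ there is a link in $\mathcal M(n,\ell)$ with $j_m\neq0$ on which all invariants of order $<m$ are trivial.*

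*b) The functions $j_4,j_5,j_6,\dots$ are algebraically independent on $\mathcal M(n,\ell)$.*

For instance, the plat-closure of
$$\sigma_2^{2}\sigma_1^{2}\sigma_2^{-4}\sigma_1^{-4}\sigma_2^{4}\sigma_1^{2}\sigma_2^{-2}\in P_4$$
has vanishing $\bar\mu$-invariants of length $\le7$, and it has $j_4=-24$.

We next determine which invariants the $\bar\mu$-invariants do control. For each of them the length $m+1$ is enough. The group of $L(\sigma)$ has a standard presentation with $n$ relators (see 2a). We call the coefficients of degree $d$ in the Magnus expansions of these relators the *Milnor numbers of length $d$* of $\sigma$.

**Theorem 2.** *For an invariant $f$ of $n$-component links, of order $\le m$, the following are equivalent:*

*a) $f$ is trivial on $\mathcal M(n,\ell)$ for some $\ell$.*

*b) $f$ is trivial on $\mathcal M(n,m+1)$.*

*c) On $P_{2n}$ we have $f(L(\sigma))-f(U^n)=\sum_\alpha c_\alpha(\sigma)f_\alpha(\sigma)$, where each $c_\alpha$ is a Milnor number of some length $d_\alpha\le m+1$ and $f_\alpha$ is an invariant of pure braids of order $\le m+1-d_\alpha$.*

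For odd $m$, the length $m+1$ cannot be lowered (Remark 3.3). Finally, the range in Theorem 1 grows when small sublinks are trivial, and again we find it exactly. Let $\mathcal M_k(n,\ell)$ consist of the links in $\mathcal M(n,\ell)$ whose sublinks with fewer than $k$ components are unlinks. The value $k=2$ imposes no condition, and $k=n$ gives the Brunnian links.

**Theorem 3.** *Let $2\le k\le n$.*

*a) If $m\le2k-1$, all invariants of order $\le m$ are trivial on $\mathcal M_k(n,m+1)$.*

*b) For every $\ell$, some link in $\mathcal M_k(n,\ell)$ has $j_{2k}\ne0$.*

For Brunnian links with $n\ge3$ components, Habiro [Hb] proved that the invariants of order $<2n-2$ are trivial. Habiro and Meilhan [Hb-Me] expressed those of order $2n-2$ through Milnor invariants. Part a) is a short extension of their argument, and part b) shows where it has to stop.

The closest precedents for our negative results concern homology spheres. Hain [Ha] showed that the Casson invariant is non-zero arbitrarily deep in the Johnson filtration. Levine [Le] proved the analogous statement for additive finite type invariants and his Lagrangian filtration, allowing the genus to grow. The filtration in 2a is a braid version of Levine's, and the use of a grading in 3b follows Hain's use of weights.

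The idea behind our examples is the following. The braids whose plat-closures lie in $\mathcal M(n,\ell)$ form a group, on which the Milnor invariants of length $\ell+1$ are additive. A suitable reflection changes the sign of these invariants. So multiplying a braid by its reflection raises $\ell$. The same operation doubles a certain low-degree coefficient of the braid, and the Jones polynomial detects the square of that coefficient.

The paper is organized as follows. In §1 we collect facts on finite type invariants and prove a vanishing result. In §2 we study pure plats and their reflections, and we give explicit examples. In §3 we prove the three theorems.

## 1. Finite type invariants of links and braids

Links are ordered and oriented. An invariant has *order $\le m$* if its alternating sum over the resolutions of any $m+1$ double points is zero. For pure braids this means that its linear extension vanishes on $I^{m+1}$, where $I$ is the augmentation ideal of the group algebra. If $f$ is a link invariant of order $\le m$, then $\sigma\mapsto f(L(\sigma))$ has order $\le m$.

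We will use the following theorem of Malcev; see [S, Chapter 6].

**Lemma 1.1.** *Let $\mathfrak g$ be a finite-dimensional nilpotent Lie algebra over $\mathbb Q$, and let $S$ be a subgroup of $\exp\mathfrak g$. The linear span of $\log S$ is a Lie subalgebra, and each of its elements has a positive integer multiple in $\log S$.*

In particular, a polynomial that vanishes on $\log S$ vanishes on this span, since it has infinitely many zeros on every line through the origin of the span.

The next proof follows the leg count in [Hb-Me, §2.2].

**Proposition 1.2.** *Let $k\ge2$, and let $L$ be the closure of a string link $T$ whose sub-string links with fewer than $k$ strings are trivial. Suppose that $m\le2k-1$ and that the $\bar\mu$-invariants of $L$ of length $\le m+1$ vanish. Then all invariants of order $\le m$ are trivial on $L$. For $k=m=2$ it is enough that the linking numbers vanish.*

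*Proof.* Give $T$ the zero framing. Under the Poincaré–Birkhoff–Witt isomorphism, the Kontsevich integral $Z(T)$ is the exponential of a series $Y$ of connected unitrivalent graphs, with legs labelled by the strings. Since $Z$ commutes with deleting strings, each graph in $Y$ carries at least $k$ different labels.

The Milnor invariants of $T$ of length $\le m+1$ vanish. By [H-M, Theorem 6.1], this implies that $Y$ contains no tree of degree $\le m$.

A formula of Le and Murakami, in the form given in [Hb-Me, §2.2], says that
$$Z(L)-Z(U^n)=\pi\big(\Delta(\nu)\,(Z(T)-1)\big).$$
Here $\pi$ closes the strings, and $\Delta(\nu)$ is the $n$-parallel of the integral $\nu$ of the unknot. The series $\nu$ consists of disjoint unions of wheels ([BLT]).

A connected graph that is not a tree has at most as many legs as its degree. So each diagram of degree $\le m$ on the right has no tree component, has at most $2k-1$ legs, and meets at least $k$ circles. Some circle therefore carries exactly one leg, and this leg is adjacent to a trivalent vertex. Such a diagram is zero by the STU relation. Hence $Z(L)$ and $Z(U^n)$ agree through degree $m$, and the universality of $Z$ gives the conclusion.

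If $k=m=2$ and the linking numbers vanish, then $Y$ begins in degree 2. A connected graph of degree 2 has at most three legs, so the same argument applies. ∎

## 2. Pure plats and their reflections

### 2a. Preliminaries

Set $P=P_{2n}$. We orient the strings alternately up and down, and obtain $L(\sigma)$ by joining the strings $2i-1$ and $2i$ at both ends. The generator $\sigma_j$ is drawn so that the crossings of $\sigma_j^2$ are positive for this orientation. The standard generators of $P$ are denoted by $A_{ab}$.

Braids act on the free group $\Pi=F(g_1,\dots,g_{2n})$ by
$$\sigma_j(g_j)=g_jg_{j+1}g_j^{-1},\qquad\sigma_j(g_{j+1})=g_j,$$
the other generators being fixed. Let $u_i=g_{2i-1}g_{2i}$ and $F=F(x_1,\dots,x_n)$. Define $\phi:\Pi\to F$ by $\phi(g_{2i-1})=x_i$ and $\phi(g_{2i})=x_i^{-1}$. Its kernel $K$ is normally generated by the $u_i$. Van Kampen's theorem gives
$$G_{L(\sigma)}=\langle x_1,\dots,x_n\mid r_1(\sigma),\dots,r_n(\sigma)\rangle,\qquad r_i(\sigma)=\phi\sigma(u_i).$$

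By Milnor [M], the $\bar\mu$-invariants of length $\le\ell$ vanish exactly when the meridians induce an isomorphism $F/F^{(\ell+1)}\to G_L/G_L^{(\ell+1)}$. Thus $L(\sigma)\in\mathcal M(n,\ell)$ if and only if $\sigma$ belongs to
$$S_\ell=\{\sigma\in P:\ r_i(\sigma)\in F^{(\ell+1)}\text{ for all }i\}.$$
Note that $S_1=P$. For $\sigma\in S_\ell$, let $\mu_\ell(\sigma)$ be the class of $(r_1(\sigma),\dots,r_n(\sigma))$ in the abelian group $(F^{(\ell+1)}/F^{(\ell+2)})^n$.

**Lemma 2.1.** *The set $S_\ell$ is a subgroup of $P$, and $\mu_\ell$ is a homomorphism with kernel $S_{\ell+1}$.*

*Proof.* A pure braid lies in $S_\ell$ exactly when it maps $K\Pi^{(\ell+1)}$ into itself. It then induces a surjective endomorphism of $F/F^{(\ell+1)}$, which is bijective because this group is Hopfian. So $S_\ell$ is the stabilizer of $K\Pi^{(\ell+1)}$.

Let $\sigma,\tau\in S_\ell$, and let $s:F\to\Pi$ send $x_i$ to $g_{2i-1}$. Then $\tau(u_i)=g\cdot s(r_i(\tau))$, where $g\in K$ is homologous to $u_i$. Hence $g$ is a product of conjugates of the $u_j^{\pm1}$ in which $u_j$ has total exponent $\delta_{ij}$. The $r_j(\sigma)$ are central modulo $F^{(\ell+2)}$, so $\phi\sigma(g)\equiv r_i(\sigma)$.

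The endomorphism $\phi\sigma s$ of $F$ is the identity on $H_1(F)$, and hence on $F^{(\ell+1)}/F^{(\ell+2)}$. Therefore $r_i(\sigma\tau)\equiv r_i(\sigma)r_i(\tau)$ modulo $F^{(\ell+2)}$. The kernel is $S_{\ell+1}$ by definition. ∎

### 2b. Mirror images

Let $\sigma\mapsto\bar\sigma$ be the automorphism of the braid group that inverts every $\sigma_j$. Put
$$\eta=\sigma_1\sigma_3\cdots\sigma_{2n-1},\qquad\sigma^*=\eta\bar\sigma\eta^{-1}.$$
The next lemma is a braid form of Milnor's sign rules for changes of orientation.

**Lemma 2.2.** *If $\sigma\in S_\ell$, then $\bar\sigma$ and $\sigma^*$ lie in $S_\ell$, and*
$$\mu_\ell(\bar\sigma)=(-1)^\ell\mu_\ell(\sigma),\qquad\mu_\ell(\sigma^*)=-\mu_\ell(\sigma).$$
*In particular $\sigma\sigma^*\in S_{\ell+1}$.*

*Proof.* Use the basis $D_j=g_1\cdots g_j$ of $\Pi$, with $D_0=1$. The braid $\sigma_j$ sends $D_j$ to $D_{j+1}D_j^{-1}D_{j-1}$ and fixes the other basis elements. So the involution $\iota:D_j\mapsto D_j^{-1}$ satisfies $\iota\sigma\iota=\bar\sigma$.

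Let $\varepsilon$ be the automorphism $x_i\mapsto x_i^{-1}$ of $F$. Since $\phi(D_{2i})=1$ and $\phi(D_{2i-1})=x_i$, we have $\phi\iota=\varepsilon\phi=\phi\eta$. Moreover $\iota(u_i)$ is conjugate to $u_i^{-1}$, and $\eta(u_i)=u_i$.

It follows that $r_i(\bar\sigma)$ is conjugate to $\varepsilon(r_i(\sigma))^{-1}$, and that $r_i(\sigma^*)=\varepsilon(r_i(\bar\sigma))$. Finally, $\varepsilon$ acts on $F^{(\ell+1)}/F^{(\ell+2)}$ as $(-1)^{\ell+1}$. ∎

For the rest of §2 let $n=2$. Set $A=\sigma_1^2$ and $B=\sigma_2^2$. They freely generate a subgroup $E$ of $P_4$. The following lemma reflects the invertibility of 2-bridge links.

**Lemma 2.3.** *If $w\in E\cap S_\ell$, then $\mu_\ell(\bar w)=-\mu_\ell(w)$, and so $w\bar w\in S_{\ell+1}$. If $\ell$ is even, then $w$ itself lies in $S_{\ell+1}$.*

*Proof.* Write $a,b,c$ for $g_1,g_2,g_3$. The group $E$ acts on $F(a,b,c)$ as follows: $A$ conjugates $a$ and $b$ by $ab$ and fixes $c$, while $B$ conjugates $b$ and $c$ by $bc$ and fixes $a$. Define an involution $\rho$ by
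$$\rho(a)=b^{-1},\qquad\rho(b)=a^{-1},\qquad\rho(c)=abc.$$
It satisfies $\phi\rho=\phi$, $\rho(ab)=(ab)^{-1}$ and $\rho(bc)=bc$.

Substitution gives $\rho A\rho=A^{-1}$. It also shows that $\rho B\rho$ conjugates $a$ by $bc$ and fixes $b$ and $c$. So $\rho B\rho$ equals $B^{-1}$ up to an inner automorphism, and hence $\rho w\rho$ equals $\bar w$ up to an inner automorphism. Therefore $r_1(\bar w)$ is conjugate to
$$\phi\rho w\rho(ab)=r_1(w)^{-1}.$$
Since braids fix $u_1u_2$, we always have $r_2=r_1^{-1}$. This proves the first claim. For even $\ell$, comparison with Lemma 2.2 gives $2\mu_\ell(w)=0$, and the target of $\mu_\ell$ is torsion free. ∎

### 2c. The Jones polynomial of a 4-plat

Let $t=e^h$, $\delta=-t^{1/2}-t^{-1/2}$ and $\kappa=\delta^{-2}$. In the Jones skein algebra, let $e_j$ be $\delta^{-1}$ times the cup-cap on the strings $j$ and $j+1$. Then
$$e_j^2=e_j,\qquad e_1e_2e_1=\kappa e_1,\qquad e_2e_1e_2=\kappa e_2 .$$
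The skein relation $t^{-1}V_+-tV_-=(t^{1/2}-t^{-1/2})V_0$ gives
$$A=e_1+t^2(1-e_1),\qquad B=e_2+t^2(1-e_2).$$
So $e_1we_1$ is a multiple of $e_1$ for every $w\in E$. Taking plat-closures shows that the factor is $J_{L(w)}$.

Put $\gamma=\sqrt{\kappa(1-\kappa)}$. Both $\kappa$ and $\gamma$ are real power series in $h^2$, and $\gamma(0)^2=3/16$. The relations among the $e_j$ hold if we represent $1-e_1$ and $1-e_2$ by the symmetric matrices
$$p=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad q=\begin{pmatrix}1-\kappa&\gamma\\ \gamma&\kappa\end{pmatrix}.$$
Then $A$ and $B$ are represented by $e^{2hp}$ and $e^{2hq}$.

Embed $E$ in $\mathbb Q\langle\langle x,y\rangle\rangle$ by $A\mapsto e^x$ and $B\mapsto e^y$, so that $\log w$ is a Lie series. Let $R$ be the substitution $x\mapsto2hp$, $y\mapsto2hq$. We have shown that
$$J_{L(w)}=\big(\exp R(\log w)\big)_{11}.\tag{1}$$

Set $y_d=(\operatorname{ad}x)^{d-1}y$ for $d\ge2$, and $z_m=[y_2,y_{m-2}]$ for odd $m\ge5$. Matrix multiplication gives
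$$R(y_d)=(2h)^d\gamma\begin{pmatrix}0&(-1)^{d-1}\\1&0\end{pmatrix},\qquad R(z_m)=2(2h)^m\gamma^2\begin{pmatrix}-1&0\\0&1\end{pmatrix}.\tag{2}$$

**Lemma 2.4.** *If $\log w=\alpha x+s[x,y]+(\text{terms of degree}\ge3)$, then $j_4(L(w))=-\frac32s^2$.*

*Proof.* Replacing $w$ by $A^{-\alpha}w$ changes neither the link nor $s$, so we may assume that $\alpha=0$. The map $R$ sends a Lie polynomial of even degree to an antisymmetric matrix. It sends one of odd degree to a matrix that is odd in $h$. Hence $R(\log w)_{11}$ has no $h^4$ term. So the $h^4$ term of (1) is that of $\frac12s^2(R(y_2)^2)_{11}=-8s^2\gamma^2h^4$. ∎

### 2d. An example

Define a sequence of Thue–Morse type by
$$w_0=BAB^{-1},\qquad w_{i+1}=w_i\bar w_i .$$
The link $L(w_0)$ is the Whitehead link. Its linking number is zero, so $w_0\in S_2$. Lemma 2.3 then gives $w_0\in S_3$ and, by induction, $w_i\in S_{2i+3}$.

We have $\log w_0=x-[x,y]+\cdots$, and the bar replaces $x,y$ by $-x,-y$. So $\log w_i=-2^i[x,y]+\cdots$ for $i\ge1$. By Lemma 2.4,
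$$L(w_i)\in\mathcal M(2,2i+3),\qquad j_4(L(w_i))=-\tfrac32\cdot4^i .$$

The braid $w_2=BAB^{-2}A^{-2}B^2AB^{-1}$ is the one displayed in the Introduction. It already contradicts Theorem 1 of [K-L1] for $m=4$.

## 3. Relations between the two families of invariants

### 3a. The exact range

Fix $M\ge4$, and let $\mathfrak g$ be the free Lie algebra on $x,y$ over $\mathbb Q$, modulo terms of degree $>M$. Let $\mathfrak g_\ell$ be the span of $\log(E\cap S_\ell)$ in $\mathfrak g$.

**Lemma 3.1.** *For every $\ell$, the space $\mathfrak g_\ell$ contains all the elements $y_d$ and $z_m$.*

*Proof.* By Lemma 1.1, each $\mathfrak g_\ell$ is a subalgebra, and $\mathfrak g_1=\mathfrak g$. Suppose that $y_2\in\mathfrak g_\ell$. Choose $N\ge1$ and $w\in E\cap S_\ell$ with $\log w=Ny_2$ in $\mathfrak g$. Since $y_2$ has even degree, $\log\bar w=Ny_2$ as well. So $\log(w\bar w)=2Ny_2$, and Lemma 2.3 gives $y_2\in\mathfrak g_{\ell+1}$.

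Thus every $\mathfrak g_\ell$ contains $y_2$. It contains $x$ because $L(A)$ is the unlink. The $y_d$ and $z_m$ are brackets of these two elements. ∎

*Proof of Theorem 1.* The components of a pure plat-closure are unknotted. So any string link with this closure satisfies the first hypothesis of Proposition 1.2 with $k=2$. This proves triviality in the stated range.

For the remaining claims we may take $n=2$. Indeed, adding split unknots preserves $J$ and the vanishing of Milnor invariants, and $L\mapsto f(L\sqcup U^{n-2})$ has order at most that of $f$.

The Hopf link rules out $\ell=1$. The Whitehead link lies in $\mathcal M(2,3)$, and the coefficient of $z^3$ in its Conway polynomial, an invariant of order 3, is $\pm1$. This rules out $m=3$, $\ell\le3$. The links in 2d rule out $m\ge4$.

a) Take $M=m$. Put $X=z_m$ if $m$ is odd, and $X=y_{m/2}$ if $m$ is even. By Lemmas 3.1 and 1.1, there are $N\ge1$ and $w\in E\cap S_\ell$ with $\log w=NX$ in $\mathfrak g$. By (1) and (2),
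$$j_m(L(w))=\begin{cases}-\frac38\,2^mN&\text{if $m$ is odd},\\[2pt] \pm\frac3{32}\,2^mN^2&\text{if $m$ is even}.\end{cases}$$

Let $f$ have order $<m$. Then $f\circ L$ extends to a linear functional $\lambda$ on
$$\mathbb Q[E]/I^m\cong\mathbb Q\langle x,y\rangle/(\text{degree}\ge m).$$
If $m$ is odd, then $w=1$ in this quotient. If $m$ is even, then $w=1+Ny_{m/2}$. Multiplying a braid by $A$ on either side does not change its plat-closure, so $\lambda$ vanishes on all monomials that begin or end with $x$. In particular $\lambda(y_{m/2})=0$. In both cases $f(L(w))=f(U^2)$.

b) Suppose that a polynomial relation among $j_4,\dots,j_M$ holds on $\mathcal M(2,\ell)$. Formula (1) expresses these coefficients as polynomial functions on $\mathfrak g$, and by Lemma 1.1 the relation holds on all of $\mathfrak g_\ell$. By Lemma 3.1 it holds at every point
$$X=\sum_{m\text{ even}}c_m\,y_{m-2}+\sum_{m\text{ odd}}c_m\,z_m\qquad(4\le m\le M,\ c_m\in\mathbb Q).$$

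A product of the matrices in (2) contributes to a diagonal entry only if it has an even number of off-diagonal factors. Therefore $c_m$ first appears in $(\exp R(X))_{11}$ in the coefficient of $h^m$. We have $j_4=-\frac32c_4^2$. For $m\ge5$, the function $j_m$ is a polynomial in $c_4,\dots,c_{m-1}$ plus a non-zero multiple of $c_m$ (for odd $m$) or of $c_4c_m$ (for even $m$).

So the Jacobian matrix of $(j_4,\dots,j_M)$ with respect to $(c_4,\dots,c_M)$ is triangular, and it is invertible when $c_4\ne0$. Hence the relation is the zero polynomial. ∎

### 3b. The controlled invariants

Let $\mathfrak t_r$ be the graded Lie algebra over $\mathbb Q$ with generators $t_{ab}=t_{ba}$ of degree one, indexed by the pairs among $r$ strings. Its relations are $[t_{ab},t_{cd}]=0$ and $[t_{ab},t_{ac}+t_{bc}]=0$, for distinct indices. We complete all graded algebras by degree.

We use the following theorem of Drinfeld [D], in the form given in [BN2]. A rational associator determines, for each parenthesization of $r$ strings, a homomorphism $Z:P_r\to\exp\mathfrak t_r$ with $Z(A_{ab})=1+t_{ab}+\cdots$. It induces isomorphisms
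$$\mathbb Q[P_r]/I^{M+1}\cong U(\mathfrak t_r)/(\text{degree}>M).$$
These homomorphisms commute with deleting a string, doubling a string, and adding an outermost trivial string.

Add a string numbered $0$ on the left of our braids. Use the parenthesization obtained from $0(1(2(\cdots n)))$ by doubling the strings $1,\dots,n$. We have $P_{2n+1}=\Pi\rtimes P$, where
$$g_j=\sigma_{j-1}^{-1}\cdots\sigma_1^{-1}\sigma_0^{-2}\sigma_1\cdots\sigma_{j-1},$$
and conjugation by $P$ is the action of 2a. The map $Z$ sends $P$ into $\exp\mathfrak t_{2n}$. It sends $\Pi$ into $\exp\mathfrak f$, where the ideal $\mathfrak f\subset\mathfrak t_{2n+1}$ is the free Lie algebra on the elements $\xi_j=-t_{0j}$.

Let $\omega_i=\xi_{2i-1}+\xi_{2i}$. Let $\mathfrak k$ be the closed ideal of $\mathfrak f$ generated by the $\omega_i$, and let $\psi:\mathfrak f\to\mathfrak f/\mathfrak k$ be the projection. The stabilizer of $\mathfrak k$ in $\mathfrak t_{2n}$ is the graded subalgebra
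$$\mathfrak s=\{X\in\mathfrak t_{2n}:\ [X,\omega_i]\in\mathfrak k\text{ for all }i\}.$$

**Proposition 3.2.** *Let $\sigma\in P$, and write $X=\log Z(\sigma)=X_1+X_2+\cdots$, with $X_d$ of degree $d$.*

*(i) We have $\sigma\in S_\ell$ if and only if $X_d\in\mathfrak s$ for all $d<\ell$.*

*(ii) In that case, the part of degree $\ell+1$ in the Magnus expansion of $r_i(\sigma)$ is $\psi[X_\ell,\omega_i]$.*

*(iii) The Milnor numbers of length $d+1$ have order $\le d$ on $P$.*

*Proof.* The braid $u_i$ is obtained from $g_i\in P_{n+1}$ by doubling the strings $1,\dots,n$. So $\log Z(u_i)$ is a Lie series in $\omega_1,\dots,\omega_n$ with linear term $\omega_i$. These $n$ series therefore also generate $\mathfrak k$.

It follows that $\psi Z=Z'\phi$ on $\Pi$, for a homomorphism $Z':F\to\exp(\mathfrak f/\mathfrak k)$. The Lie algebra $\mathfrak f/\mathfrak k$ is free on the $\psi(\xi_{2i-1})$, and $Z'(x_i)=1+\psi(\xi_{2i-1})+\cdots$. So $Z'$ differs from the Magnus expansion by an automorphism of the power series ring that preserves leading terms. We have
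$$\log Z'(r_i(\sigma))=\psi\big(e^{\operatorname{ad}X}\log Z(u_i)\big).\tag{3}$$

By (3), $\sigma\in S_\ell$ exactly when $e^{\operatorname{ad}X}$ preserves the ideal $\mathfrak k+\mathfrak f_{>\ell}$. A unipotent operator preserves a subspace exactly when its logarithm does. Since $\mathfrak k$ is graded, the condition becomes $[X_d,\omega_i]\in\mathfrak k$ for all $i$ and all $d<\ell$. This is (i).

For (ii), let $Y=X_1+\dots+X_{\ell-1}\in\mathfrak s$. Through degree $\ell+1$ we have
$$e^{\operatorname{ad}X}\log Z(u_i)=e^{\operatorname{ad}Y}\log Z(u_i)+[X_\ell,\omega_i],$$
and the first term on the right lies in $\mathfrak k$.

For (iii), give a linear coordinate of $X_d$ the weight $d$. By Drinfeld's isomorphism and the Poincaré–Birkhoff–Witt theorem, the invariants of $P$ of order $\le d$ are exactly the polynomials of weight $\le d$ in $X$. By (3), the coefficients of $Z'(r_i(\sigma))$ of degree $\le d+1$ are such polynomials. The Milnor numbers of length $d+1$ are linear combinations of them. ∎

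*Proof of Theorem 2.* The Milnor numbers of length $\le m+1$ vanish on $S_{m+1}$. So c) implies b), and b) clearly implies a). It remains to show that a) implies c).

Let $\mathcal A_m$ be the space of invariants of $P$ of order $\le m$, regarded as polynomials in $X$ as above. Let $\mathcal J_m$ be the space of sums allowed in c). Then $\mathcal J_d\,\mathcal A_e\subset\mathcal J_{d+e}$. In each degree, choose linear coordinates on $\mathfrak t_{2n}$ so that $\mathfrak s$ is defined by the vanishing of some of them. Call these coordinates *transverse*.

*Claim. If $\chi\in\mathcal A_m$ vanishes on $S_\ell$, then every monomial of $\chi$ contains a transverse coordinate of weight $<\ell$.*

To see this, work modulo terms of degree $>\max(m,\ell)$. By Lemma 1.1 the span of $\log Z(P)$ is a subalgebra. It contains every $t_{ab}$ up to higher terms, so it is the whole Lie algebra. Let $X$ be a point whose transverse coordinates of weight $<\ell$ are zero. By Lemma 1.1, some multiple $NX$ equals $\log Z(\tau)$ with $\tau\in P$. By Proposition 3.2(i), all powers of $\tau$ lie in $S_\ell$. So $\chi$ vanishes at all integer multiples of $NX$, and hence at $X$. This proves the claim.

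We now show by induction on $d$ that each transverse coordinate $\lambda$ of weight $d$ lies in $\mathcal J_d$. The form $\lambda$ vanishes on the kernel of the linear map $X_d\mapsto(\psi[X_d,\omega_i])_i$. By Proposition 3.2(ii), it therefore agrees on $S_d$ with a linear combination $c$ of Milnor numbers of length $d+1$. The difference $\lambda-c$ vanishes on $S_d$, and it lies in $\mathcal A_d$ by Proposition 3.2(iii). The claim and the induction hypothesis give $\lambda-c\in\mathcal J_d$; for $d=1$ the claim gives $\lambda-c=0$. Thus $\lambda\in\mathcal J_d$.

Finally, assume a). The function $f(L(\sigma))-f(U^n)$ lies in $\mathcal A_m$ and vanishes on $S_\ell$. By the claim, each of its monomials is a transverse coordinate of some weight $d\le m$ times an element of $\mathcal A_{m-d}$. Hence the function lies in $\mathcal J_m$. ∎

### 3c. Links with trivial sublinks

*Proof of Theorem 3.* a) Remove the top caps of $L(\sigma)$. This leaves a tangle $\tau$ in a ball, whose group is free of rank $n$. The link group is its quotient by the $n$ boundary curves that surround the pairs of endpoints.

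Suppose for a moment that $L(\sigma)$ is the unlink. Since free groups of finite rank are Hopfian, these curves are null-homotopic in the complement of $\tau$. By Dehn's lemma they bound disjoint discs there. Each disc cuts off a ball containing one arc, and this arc is unknotted. So $\tau$ is isotopic, relative to the boundary, to $n$ standard cups.

For $L(\sigma)\in\mathcal M_k(n,m+1)$, this observation shows that every subtangle of $\tau$ with fewer than $k$ arcs is standard. Pull one end of each arc down to the bottom, in front of the rest of the tangle. We get a string link with closure $L(\sigma)$ whose sub-string links with fewer than $k$ strings are trivial. Now apply Proposition 1.2.

b) By adding split unknots we may assume that $n=k$. Define
$$\beta_0=\big[A_{12},[A_{13},[A_{35},\dots,A_{2k-3,\,2k-1}]\cdots]\big],\qquad\beta_{i+1}=\beta_i\beta_i^*.$$
For $k=2$ this means $\beta_0=[A_{12},A_{13}]$. All the $\beta_i$ lie in $P^{(k)}$, and $\beta_i\in S_{i+1}$ by Lemma 2.2.

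Deleting the two strings of any component trivializes $\beta_0$, and this deletion commutes with $*$. So every $L(\beta_i)$ is Brunnian. It is enough to prove that $j_{2k}(L(\beta_i))\ne0$ for all $i$.

We use the $R$-matrix description of the Jones polynomial (see [Ka]). Let $W=(\mathbb C^2)^{\otimes2k}$, and let $T_{ab}$ exchange the factors $a$ and $b$. Let $v\in W$ be the tensor product of $k$ copies of a real antisymmetric unit vector in $\mathbb C^2\otimes\mathbb C^2$. There is a representation $\mathcal R$ of $P$ on $W[[h]]$ with
$$\mathcal R(A_{ab})=1+h(T_{ab}+\text{scalar})+O(h^2),\qquad J_{L(\sigma)}=\langle v'_h,\mathcal R(\sigma)v_h\rangle,$$
where $v_h$ and $v'_h$ reduce to $v$ at $h=0$.

For $\sigma\in P^{(k)}$ write $\mathcal R(\sigma)=1+h^kX(\sigma)+O(h^{k+1})$. The map $X$ is additive. Each $X(\sigma)$ is a real Lie polynomial of degree $k$ in the symmetric matrices $T_{ab}$, so its transpose is $(-1)^{k-1}X(\sigma)$. We have
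$$\mathcal R(\sigma)+\mathcal R(\sigma)^{-1}-2=\mathcal R(\sigma)^{-1}(\mathcal R(\sigma)-1)^2=h^{2k}X(\sigma)^2+O(h^{2k+1}).$$
The link $L(\sigma^{-1})$ is the mirror image of $L(\sigma)$ with all orientations reversed, so the two links have the same $j_{2k}$. Hence
$$2j_{2k}(L(\sigma))=(-1)^{k-1}\|X(\sigma)v\|^2.\tag{4}$$

Let $\Theta=T_{12}T_{34}\cdots T_{2k-1,2k}$. On $H_1(P)$, the automorphism $*$ sends $A_{ab}$ to $A_{a'b'}^{-1}$, where the prime exchanges $2i-1$ and $2i$. So $X(\sigma^*)=(-1)^k\Theta X(\sigma)\Theta$. Since $\Theta v=(-1)^kv$, we get
$$X(\sigma^*)v=\Theta X(\sigma)v.\tag{5}$$

Let $\mathbf s_a$ be the triple of Pauli matrices acting on the factor $a$, so that $T_{ab}=\frac12(1+\mathbf s_a\cdot\mathbf s_b)$. Their commutation relations give $X(\beta_0)=[T_{12},Y]$, where $Y$ is a non-zero multiple of
$$\mathbf s_1\cdot\big(\mathbf s_3\times(\mathbf s_5\times(\cdots\times\mathbf s_{2k-1}))\big).$$
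For $k=2$ this expression is $\mathbf s_1\cdot\mathbf s_3$. Thus $Y$ is a non-zero element of $\mathfrak{sl}_2^{\otimes k}$, acting on the odd-numbered factors.

Applying $\xi\otimes1$ to the antisymmetric vector, for $\xi\in\mathfrak{sl}_2$, identifies $\mathfrak{sl}_2$ with the symmetric tensors in $\mathbb C^2\otimes\mathbb C^2$. So $Yv$ is non-zero and is fixed by every $T_{2i-1,2i}$. As $T_{12}v=-v$, we obtain $X(\beta_0)v=2Yv$, a non-zero vector fixed by $\Theta$.

By (5) and induction, $X(\beta_i)v=2^{i+1}Yv\neq0$. Now (4) completes the proof. ∎

**Remark 3.3.** For odd $m$, the length $m+1$ in Theorem 2 is optimal. Let $a_m$ be the coefficient of $z^m$ in the Conway polynomial $\nabla$ of a 2-component link. If $r_1\in F^{(m+2)}$, then its Fox derivatives at $x_1=x_2=t$ are divisible by $(t-1)^{m+1}$. So $a_m$ vanishes on $\mathcal M(2,m+1)$.

On the other hand, the skein relation shows that $\nabla_{L(w)}$ is the lower left entry of $w\in E$ under
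$$A\mapsto\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad B\mapsto\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
Starting from $B$, take the commutator with $[A,B]$ a total of $(m-1)/2$ times. The result lies in $P^{(m)}$, hence in $S_m$ by Proposition 3.2(i), and it has $a_m=\pm2^{(m-1)/2}$. For $n>2$, apply $a_m$ to the first two components.

**Remark 3.4.** The proof in [K-L1] rests on Proposition 2.6 of that paper, which is deduced from Proposition 3.3 of the 1997 version of [K-L2]. The revised version of [K-L2] claims only a logarithmic estimate there. For two components, Proposition 2.6 of [K-L1] would make $L(w_2)$ 4-trivial in Gusarov's sense, so it cannot hold as stated. The links in 2d show that no weaker unbounded estimate can rescue the theorem on plat-closures.

**Remark 3.5.** The failure at order four persists modulo every odd prime. For a 2-component link $L$, the difference $V_L-V_{U^2}$ is divisible by $t^2+t+1$. So the coefficient of $(t-1)^4$ in $(J_L-1)/(t^2+t+1)$ is an invariant of order $\le4$ with values in $\mathbb Z[\frac12]$. On $L(w_i)$, for $i\ge1$, it equals the unit $-4^i/2$. Our construction doubles at every step, and we do not know whether Milnor invariants of sufficiently large length control the finite type invariants of pure plats with values in $\mathbb Z/2^r$.

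## References

[BN1] D. Bar-Natan: *Vassiliev homotopy string link invariants*, J. Knot Theory Ramifications **4** (1995), 13–32.

[BN2] D. Bar-Natan: *On associators and the Grothendieck–Teichmüller group I*, Selecta Math. **4** (1998), 183–212.

[BLT] D. Bar-Natan, T. Le and D. Thurston: *Two applications of elementary knot theory to Lie algebras and Vassiliev invariants*, Geom. Topol. **7** (2003), 1–31.

[B-L] J. Birman and X.-S. Lin: *Knot polynomials and Vassiliev's invariants*, Invent. Math. **111** (1993), 225–270.

[D] V. Drinfeld: *On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$*, Leningrad Math. J. **2** (1991), 829–860.

[H-M] N. Habegger and G. Masbaum: *The Kontsevich integral and Milnor's invariants*, Topology **39** (2000), 1253–1289.

[Hb] K. Habiro: *Brunnian links, claspers and Goussarov–Vassiliev finite type invariants*, Math. Proc. Camb. Phil. Soc. **142** (2007), 459–468.

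[Hb-Me] K. Habiro and J.-B. Meilhan: *On the Kontsevich integral of Brunnian links*, Algebr. Geom. Topol. **6** (2006), 1399–1412.

[Ha] R. Hain: *Infinitesimal presentations of the Torelli groups*, J. Amer. Math. Soc. **10** (1997), 597–651.

[K-L1] E. Kalfagianni and X.-S. Lin: *Milnor and finite type invariants of plat-closures*, arXiv:math/9804030.

[K-L2] E. Kalfagianni and X.-S. Lin: *Regular Seifert surfaces and Vassiliev knot invariants*, preprint 1997, revised November 1999, arXiv:math/9804032.

[Ka] C. Kassel: *Quantum Groups*, Graduate Texts in Math., vol. 155, Springer, 1995.

[Le] J. Levine: *The Lagrangian filtration of the mapping class group and finite-type invariants of homology spheres*, arXiv:math/0408310.

[Li] X.-S. Lin: *Power series expansions and invariants of links*, in Geometric Topology, AMS/IP Studies in Advanced Mathematics, vol. 2, 184–202.

[M] J. Milnor: *Isotopy of links*, in Algebraic Geometry and Topology, Princeton University Press, 1957.

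[S] D. Segal: *Polycyclic Groups*, Cambridge University Press, 1983.
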